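\documentclass[10pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dbar}{\overline{d}_{\mathcal V}}
\newcommand{\R}{\mathcal{R}_\eta}

\begin{document}

\title{Critical Noise for Polarization in Heterogeneous Hegselmann-Krause Dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Hegselmann-Krause (HK) model on $[0,1]$ with confidence thresholds $r_1\le\dots\le r_n$ and environment noise of amplitude $\eta$. Chen, Su, Ding and Hong found the upper limit of the maximum opinion difference for $\eta\le r_1/2$ and for $\eta>\max\{r_1/2,r_n/n\}$, and bounded it below by $2\eta$ in between. We show that this upper limit is always a deterministic constant. For $\eta>r_1/2$ it is at least an explicit number $\Phi(\eta)\ge\min\{1,(n+1)\eta\}$. It equals $\Phi(\eta)$ if $\Phi(\eta)\le r_2$, and it equals $1$ if $\Phi(\eta)>r_n$. This is the optimal lower bound, and the optimal condition for polarization, in terms of $n$, $r_1$ and $r_n$. We then give an integral formula that involves all the thresholds. For every choice of thresholds with $r_2\ge3/n$, it determines the critical amplitude for polarization up to a factor $1+O(n^{-1/2})$. Finally, we show that the formula can fail when a second agent has a very small threshold.
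\end{abstract}

\section{Introduction}

A group that discusses a question repeatedly may settle on a common view, or some of its members may drift to opposite extremes. Opinion dynamics asks which rules of interaction lead to which outcome. In the classical models of French \cite{French} and DeGroot \cite{DeGroot}, individuals average their opinions over a fixed network. Bounded confidence models \cite{Deffuant,HK} let the network depend on the opinions: an individual ignores everyone whose opinion is too far from his or her own. The Hegselmann-Krause (HK) model \cite{HK} is the synchronous version of this rule; see \cite{Survey} for a survey.

\paragraph*{Motivations}
Unequal confidence thresholds change the HK model considerably. Simulations show that open-minded agents can cause whole clusters to drift \cite{Lorenz}, and Etesami and Touri \cite{ET} recently showed that the noise-free heterogeneous model need not converge. Noise makes the long-run behavior more regular. Su, Chen and Hong \cite{SCH} proved that small noise quasi-synchronizes the homogeneous model, and this was extended to the real line \cite{SGCC} and to higher dimensions \cite{SJYC}.

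The closest work to ours is that of Chen, Su, Ding and Hong \cite{CSDH}. Let $r_1\le\dots\le r_n$ be the thresholds, $\eta$ the noise amplitude, and $\dbar$ the upper limit of the maximum opinion difference. Their main theorem \cite[Theorem 3.1]{CSDH} states that almost surely (a.s.)
\begin{equation}\label{old}
\dbar\ \begin{cases}
=2\eta&\text{if }\eta\le r_1/2,\\
\ge\min\{2\eta,1\}&\text{if }\eta>r_1/2,\\
=1&\text{if }\eta>\max\{r_1/2,\ r_n/n\}.
\end{cases}
\end{equation}
It also gives geometric tails for the times needed to switch between small and large differences. The range $r_1/2<\eta\le r_n/n$ is left open, and we know of no later work on it. This range occurs whenever one agent is far more closed-minded than another. The bounds (\ref{old}) do not decide whether $\dbar$ jumps at $\eta=r_1/2$ in that case, whether it can lie strictly between $2\eta$ and $1$, or at which amplitude it reaches $1$.

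\paragraph*{Contributions}
We prove that $\dbar$ is a.s. equal to the value $D(\eta)$ of a deterministic control problem, for all parameters. We then show that $D$ always jumps at $r_1/2$, and we compute it exactly up to the next jump. The result is the best possible one in the parameters $n,\eta,r_1,r_n$ of (\ref{old}). Next we take all the thresholds into account. An explicit integral formula bounds $D$ from below for all thresholds, and gives an asymptotically matching upper bound unless $r_2$ is very small. The only supercritical case in which we have no matching bounds lies within $2\eta\le r_2<2\eta+1/n$.

The passage from noise to control design is due to Chen \cite{Chen} and was used in \cite{CSDH}. The idea of pushing the most closed-minded agent one way and everyone else the other way also comes from \cite{CSDH}. For smooth or continuous maps, the link between bounded noise and invariant sets is well established \cite{ZH,LRR}; the HK map is discontinuous, so we prove directly what we need. Steering an HK population with a leader is studied in \cite{WCB,DMJ}, with consensus as the goal. Our new ingredients are controls that make agents with different thresholds move together, and invariance arguments showing that no control does better.

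\paragraph*{Organization}
Section \ref{sec:model} introduces the model. Section \ref{sec:main} states and proves the main results, with the proofs of the lemmas placed in the appendices. Section \ref{sec:second} examines the role of $r_2$, and Section \ref{sec:end} describes what remains open.

\section{Models and Definitions}\label{sec:model}

\subsection{Heterogeneous HK Model with Environment Noise}

Let $\mathcal V=\{1,\dots,n\}$ with $n\ge3$. We label the agents so that $0<r_1\le\dots\le r_n\le1$, and we assume $r_1<1$. In a state $x\in[0,1]^n$, agent $i$ \emph{sees} agent $j$ if $|x_i-x_j|\le r_i$. An agent that sees only itself is \emph{isolated}. The \emph{target} $A_i(x)$ of agent $i$ is the average of $x_j$ over the agents $j$ that it sees. The system is
\begin{equation}\label{sys}
x_i(t+1)=\Pi_{[0,1]}\big(A_i(x(t))+\xi_i(t)\big),\qquad i\in\mathcal V,\ t\ge0,
\end{equation}
where $\Pi_{[0,1]}$ is the projection onto $[0,1]$ and $\xi_i(t)\in[-\eta,\eta]$, $\eta>0$. Our assumption on the noise is that of \cite{CSDH}.

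\textbf{(A1)} There is $\underline\rho>0$ such that, for every $t$, the conditional law of $\xi(t)$ given $x(0),\dots,x(t)$ gives each box $Q\subseteq[-\eta,\eta]^n$ probability at least $\underline\rho\,\mathrm{vol}(Q)$.

\subsection{Definitions}

Write $\|\cdot\|$ for the maximum norm, $\bar x$ for the mean of the coordinates of $x$, and $d(x)=\max_ix_i-\min_ix_i$. Put
$$\dbar:=\limsup_{t\to\infty}d(x(t)).$$

\begin{defn}
An \emph{$\eta$-path} is a sequence $x^0,\dots,x^T\in[0,1]^n$ with $\|x^{t+1}-A(x^t)\|\le\eta$ for all $t<T$. Let $\R$ be the set of endpoints of $\eta$-paths that start at a consensus state $c\one$, $c\in[0,1]$. Define
$$D(\eta):=\sup_{x\in\R}d(x),\qquad \eta_c:=\inf\{\eta:D(\eta)=1\}.$$
We call $\eta_c$ the \emph{critical amplitude for polarization}.
\end{defn}

Since $A(x)\in[0,1]^n$, every finite piece of a trajectory of (\ref{sys}) is an $\eta$-path. When we construct a path, we may move each agent to any point of $[0,1]$ within $\eta$ of its target.

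We call agent $1$ the \emph{leader} and the others the \emph{followers}. Throughout, $z=x_1$ is the opinion of the leader, $y$ is the mean opinion of the followers, and $g=z-y$ is the \emph{gap}. Thus $\bar x=y+g/n$. We also put $q=1-1/n$.

\section{Main Results for System (\ref{sys})}\label{sec:main}

For $\alpha>0$, let $c_\alpha=1$ if $\eta>\eta_c$, and $c_\alpha=D(\eta)-\alpha$ otherwise. Let $\tau_0=0$. For $k\ge1$, let $\tau_k$ be the first time $s>\tau_{k-1}$ at which $d(x(s))\le\alpha$ if $k$ is odd, and at which $d(x(s))\ge c_\alpha$ if $k$ is even.

\begin{thm}[Deterministic upper limit and switching interval]\label{thm:det}
Consider system (\ref{sys}) under (A1). For every initial state, $\dbar=D(\eta)$ a.s. The function $D$ is nondecreasing and left-continuous. Moreover, there are $p_0\in(0,1)$ and $T_0\ge1$, depending only on $n,\eta,\underline\rho,\alpha$ and the thresholds, such that
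\begin{equation}\label{switch}
P(\tau_{k+1}-\tau_k>t)\le(1-p_0)^{\lfloor t/T_0\rfloor},\qquad k,t\ge0.
\end{equation}
\end{thm}

It remains to compute $D$. Define
$$\Phi(\eta):=\min_{k=0,1,2,\dots}\Big\{2n\eta+q^k\big(1-(2n+k)\eta\big)\Big\}.$$
We check in Appendix \ref{app:phi} that $\Phi(\eta)=1$ for $\eta\ge1/(n+1)$, and that
\begin{equation}\label{phiexp}
\Phi(\eta)=\eta\big[2n-(n-\theta)q^k\big]\quad\text{if }1/\eta=n+k+\theta,\ k\in\{0,1,\dots\},\ \theta\in[0,1].
\end{equation}
Also,
\begin{equation}\label{phibd}
\min\{1,(n+1)\eta\}\le\Phi(\eta)<2n\eta,
\end{equation}
and $\Phi$ is an increasing bijection from $(0,1/(n+1)]$ onto $(0,1]$. We denote its inverse by $\Phi^{-1}$.

\begin{thm}[Exact value and phase transitions]\label{thm:phi}
If $\eta\le r_1/2$, then $D(\eta)=2\eta$. If $\eta>r_1/2$, then:
\begin{enumerate}
\item[(i)] $D(\eta)=\Phi(\eta)$ if $\Phi(\eta)\le r_2$;
\item[(ii)] $D(\eta)\ge\min\{1,\Phi(\eta)+\eta\}$ if $\Phi(\eta)>r_2$;
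\item[(iii)] $D(\eta)=1$ if $\Phi(\eta)>r_n$, or if $r_2<2\eta$, or if $(n-k+1)r_k\le n\eta$ for some $k\in\{2,\dots,n\}$.
\end{enumerate}
\end{thm}

The case $\eta\le r_1/2$ is from \cite{CSDH}. The last condition in (iii) with $k=n$ recovers the third line of (\ref{old}).

\begin{cor}[Optimal bounds on the critical amplitude]\label{cor:phi}
We have
$$\max\{r_1/2,\ \Phi^{-1}(r_2)\}\le\eta_c\le\max\{r_1/2,\ \Phi^{-1}(r_n)\},$$
where $r/(2n)<\Phi^{-1}(r)\le r/(n+1)$. If $r_2=\dots=r_n$, then for every $\eta$
$$D(\eta)=\begin{cases}
2\eta&\text{if }\eta\le r_1/2,\\
\Phi(\eta)&\text{if }r_1/2<\eta\le\Phi^{-1}(r_n),\\
1&\text{otherwise.}\end{cases}$$
For given $n,\eta,r_1,r_n$, this is the minimum of $D(\eta)$ over all $r_2,\dots,r_{n-1}$.
\end{cor}

\begin{rem}
At $\eta=r_1/2$, the function $D$ jumps from $r_1$ to at least $\min\{1,(n+1)r_1/2\}$. In \cite{CSDH} a jump was obtained under the condition $r_n\le nr_1/2$. If $r_2<1$ and $\Phi^{-1}(r_2)>r_1/2$, there is a second jump at $\Phi^{-1}(r_2)$.

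The simulation in \cite[Fig.~3]{CSDH} has $n=4$, $\eta=0.1$, $r_1=0.05$ and $r_4=0.45$, and it suggested that $\dbar<1$. Here $\Phi(\eta)=0.8-0.4(3/4)^6>0.72>r_4$, so in fact $\dbar=1$ a.s.
\end{rem}

Beyond the second jump, $D$ depends on all the thresholds. For $s>0$ let
$$N(s):=\#\{j\ge2:r_j\ge s\},\qquad f(s):=\frac{sN(s)}{n(n-1)}.$$
If the followers share one opinion and the leader is at distance $s$, the leader displaces their mean by $f(s)$ in one step. Put $\chi(v)=1/(2-v)$ for $v<2$, and $\chi(v)=\infty$ for $v\ge2$.

\begin{defn}
Let $\beta,\ell>0$. An interval $[a,b]\subset(0,1]$ is a \emph{$(\beta,\ell)$-barrier} if
$$f\ge\beta\ \text{ on }[a,b]\qquad\text{and}\qquad a+\int_a^b\chi\big(f(s)/\beta\big)\,ds\ge\ell .$$
Let $B(\beta,\ell)$ be the infimum of $b$ over all such barriers, with $B(\beta,\ell)=\infty$ if there is none.
\end{defn}

The function $B$ is nondecreasing in both arguments. The case to keep in mind is $(\beta,\ell)=(\eta,1)$. Where $f<\eta$, the followers can resist the leader and retreat towards $0$. Where $f\ge\eta$, they are dragged along, and the leader must travel $\chi(f/\eta)\,ds$ to widen the gap by $ds$. A barrier is a range of gaps that the leader has no room to cross.

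\begin{thm}[Dependence on all confidence thresholds]\label{thm:bar}
Let $n\ge6$ and $\eta>r_1/2$. Put $\lambda_-=1-5/n$, $\lambda_+=1+11/n$ and $B_\pm=B(\lambda_\pm\eta,\lambda_\pm)$.
\begin{enumerate}
\item[(i)] For all thresholds, $D(\eta)\ge\min\{1,B_-\}$.
\item[(ii)] If $B_+<\infty$ and $r_2\ge2\eta+B_+/n$, then $D(\eta)<B_+\le1$.
\end{enumerate}
When $B_+<\infty$, the condition on $r_2$ in (ii) is implied by $r_2\ge3/n$.
\end{thm}

The two bounds can be expressed through the single function $B(\eta):=B(\eta,1)$. Let $\eta_B:=\sup\{\eta:B(\eta)<\infty\}$.

\begin{cor}[Critical amplitude in large populations]\label{cor:bar}
Let $\epsilon=11/\sqrt n<1$ and $r_2\ge3/n$. For all $\eta>r_1/2$,
$$\min\{1,B((1-\epsilon)\eta)\}\le D(\eta)<B((1+\epsilon)\eta).$$
Consequently,
$$\max\Big\{\frac{r_1}2,\frac{\eta_B}{1+\epsilon}\Big\}\le\eta_c\le\max\Big\{\frac{r_1}2,\frac{\eta_B}{1-\epsilon}\Big\}.$$
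Moreover, $W/2\le\eta_B\le W$, where $W=\max_{k\ge2}\frac{(n-k+1)r_k}{n(n-1)}$.
\end{cor}

\begin{example}
Let $r_1\le n^{-2}$, and let $r_2,\dots,r_n$ be evenly spaced from $3/n$ to $1$. Then $nf(s)\to s(1-s)$ uniformly on $(0,1]$. Hence $n\eta_c$ converges to the solution $c\in(1/8,1/4)$ of
$$a+\int_a^{1-a}\frac{c\,ds}{2c-s(1-s)}=1,\qquad a=\frac{1-\sqrt{1-4c}}2 .$$
Numerically $c\approx0.177$, whereas (\ref{old}) gives polarization only for $n\eta>1$.
\end{example}

\subsection{Proofs of Theorems \ref{thm:det} and \ref{thm:phi}, and Corollary \ref{cor:phi}}

The first lemma shows that the noise can imitate any $\eta$-path, although $A$ is discontinuous. Its part (a) is essentially contained in \cite{CSDH}.

\begin{lem}\label{lem:hit}
Assume (A1). Let $U$ be one of the following sets of states:
\begin{enumerate}
\item[(a)] $\{x:\|x-c\one\|\le\delta\}$, where $c\in[0,1]$ and $\delta>0$;
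\item[(b)] $\{x:d(x)\ge D(\eta)-\alpha\}$, where $\alpha>0$;
\item[(c)] $\{x:d(x)=1\}$, provided $\eta>\eta_c$.
\end{enumerate}
There are $T_U\ge1$ and $p_U>0$ such that $P(x(t+T_U)\in U\mid x(0),\dots,x(t))\ge p_U$ for all $t$. They depend only on $U,n,\eta,\underline\rho$ and the thresholds. In addition, $D$ is left-continuous.
\end{lem}

\begin{lem}\label{lem:low}
If $r_1<2\eta<1$, then $(2\eta,0,\dots,0)$ and $(1,1-\Phi(\eta),\dots,1-\Phi(\eta))$ belong to $\R$.
\end{lem}

\begin{lem}\label{lem:up}
If $r_2\ge\Phi(\eta)$, then $D(\eta)\le\Phi(\eta)$.
\end{lem}

\begin{lem}\label{lem:pol}
Let $r_1<2\eta<1$. If $r_2<2\eta$, or if $(n-k+1)r_k\le n\eta$ for some $k\ge2$, then $D(\eta)=1$.
\end{lem}

These lemmas are proved in Appendices \ref{app:hit} and \ref{app:phi}.

\begin{proof}[Proof of Theorem \ref{thm:det}]
Let $U$ be as in Lemma \ref{lem:hit}. By repeated conditioning, the probability that $U$ is avoided during the $jT_U$ steps after a finite stopping time is at most $(1-p_U)^j$. This gives (\ref{switch}), and shows that $U$ is a.s. visited infinitely often. Part (b) then gives $\dbar\ge D(\eta)$ a.s.

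By part (a), there is a.s. a time $t$ with $d(x(t))\le r_1$. At that time all agents see each other, so $A(x(t))=A(\bar x(t)\one)$. Hence $x(s)\in\R$ for all $s>t$, and $\dbar\le D(\eta)$. Monotonicity of $D$ is clear from the definition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:phi}]
One step from $\frac12\one$ gives $D(\eta)\ge\min\{1,2\eta\}$. If $2\eta\le r_1$, then in every state with $d\le2\eta$ all targets coincide, so $d\le2\eta$ persists. Thus $D(\eta)=2\eta$.

Now let $r_1<2\eta$ and write $\Phi=\Phi(\eta)$. If $2\eta\ge1$, then $D(\eta)=\Phi=1$ and all claims hold. Otherwise Lemma \ref{lem:low} gives $D(\eta)\ge\Phi$, and Lemma \ref{lem:up} completes the proof of (i).

In the state $(1,1-\Phi,\dots,1-\Phi)$ the leader is isolated, because $\Phi\ge2\eta$, and so it can stay at $1$. If $r_2<\Phi$, agent $2$ has target $1-\Phi$ and can move to $\max\{0,1-\Phi-\eta\}$. This proves (ii). If $r_n<\Phi$, no follower sees the leader, so the followers can move down together until they reach $0$. Together with Lemma \ref{lem:pol}, this proves (iii).
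\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:phi}]
If $\eta\le r_1/2$, then $D(\eta)\le r_1<1$. If $r_1/2<\eta<\Phi^{-1}(r_2)$, then $D(\eta)=\Phi(\eta)<1$. If $\eta>\max\{r_1/2,\Phi^{-1}(r_n)\}$, then $\Phi(\eta)>r_n$ or $\Phi(\eta)=1$, and so $D(\eta)=1$. The bounds on $\Phi^{-1}$ follow from (\ref{phibd}). The last two statements follow from Theorem \ref{thm:phi}, which gives $D(\eta)\ge\Phi(\eta)$ for all $\eta>r_1/2$.
\end{proof}

\subsection{Proofs of Theorem \ref{thm:bar} and Corollary \ref{cor:bar}}

We use three elementary facts.
\begin{enumerate}
\item[(F1)] The ratio $f(s)/s$ is nonincreasing and at most $1/n$. In particular, every $(\beta,\ell)$-barrier $[a,b]$ has $a\ge n\beta$.
\item[(F2)] If $f(u)\ge2\beta$, then $[u/2,u]$ is a $(\beta,\ell)$-barrier for every $\ell$. Indeed, $f(s)/\beta\ge2s/u$ on this interval, so the integral diverges.
\item[(F3)] Suppose that $m$ followers see the leader and have target $y+g/n$, and that the other followers have target $y$. Then the mean target of the followers is $y+P$, where
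\begin{equation}\label{pull}
P:=\frac{mg}{n(n-1)} .
\end{equation}
\end{enumerate}

\begin{lem}\label{lem:barlow}
Let $n\ge6$ and $r_1/2<\eta<1/(n+1)$. Then $\R$ contains a state with $g\ge B_-$ or a state with $d=1$.
\end{lem}

\begin{lem}\label{lem:barup}
Let $n\ge6$ and $\eta>r_1/2$. Let $[a,b]$ be a $(\lambda_+\eta,\lambda_+)$-barrier, and suppose $r_2\ge2\eta+b/(n+4)$. Then $D(\eta)\le\frac{n+3}{n+4}\,b$.
\end{lem}

\begin{lem}\label{lem:dil}
For $0<\delta<1$ we have $B\big((1-\delta)\beta,(1+\delta^2/2)\ell\big)\le B(\beta,\ell)$.
\end{lem}

These lemmas are proved in Appendix \ref{app:bar}.

\begin{proof}[Proof of Theorem \ref{thm:bar}]
If $\eta\ge1/(n+1)$, then $D(\eta)=1$ by Theorem \ref{thm:phi}. Otherwise (i) follows from Lemma \ref{lem:barlow}, since $d\ge g$. For (ii), note that $n\eta\le B_+\le1$ by (F1). Every barrier with $b$ close enough to $B_+$ satisfies the hypothesis of Lemma \ref{lem:barup}, so $D(\eta)\le\frac{n+3}{n+4}B_+<B_+$. Finally, $2\eta+B_+/n\le3/n$.
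\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:bar}]
Here $n>121$. For $\delta=\sqrt{22/n}$ we have $1+\delta^2/2=\lambda_+$ and $(1-\delta)(1+\epsilon)\ge\lambda_+$. So Lemma \ref{lem:dil} and monotonicity give $B_+\le B((1+\epsilon)\eta)$. For $\delta=\sqrt{10/(n-5)}$ we have $(1+\delta^2/2)\lambda_-=1$ and $(1-\delta)\lambda_-\ge1-\epsilon$. In the same way, $B((1-\epsilon)\eta)\le B_-$.

The bounds on $D$ now follow from Theorem \ref{thm:bar}. They imply the bounds on $\eta_c$, because $B$ takes values in $(0,1]\cup\{\infty\}$. Finally, $W=\max f$. No barrier exists for $\eta>W$, and (F2) provides one for $\eta\le W/2$.
\end{proof}

\section{A Second Small Threshold May Cause Polarization}\label{sec:second}

The condition on $r_2$ in Theorem \ref{thm:bar}(ii) ensures that the followers never lose sight of one another. The next result shows that this condition is sharp up to a factor $1+O(1/n)$.

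\begin{prop}
Let $n\ge15$, $r_3=\dots=r_n=1$ and $r_1/2<\eta\le1/(4n)$. Write $\Phi=\Phi(\eta)$. Then $B_+\le(1+13/n)\Phi<1$. Nevertheless, $D(\eta)=1$ whenever $r_2<2\eta+\Phi/n$.
\end{prop}

\begin{proof}
Put $\phi(c)=c(2-e^{1-1/c})$. Since $(n-\theta)q^k\le ne^{-(k+\theta)/n}$, formula (\ref{phiexp}) gives $\phi(n\eta)\le\Phi$. Also $\Phi<1/2$ by (\ref{phibd}).

Let $c=n\eta(n-1)/(n-2)$. Since $\phi(c)/c$ is decreasing,
$$\lambda_+\phi(c)\le\lambda_+\tfrac{n-1}{n-2}\Phi\le(1+13/n)\Phi<1.$$
On $(0,1]$ we have $f(s)/(\lambda_+\eta)\ge s/(\lambda_+c)$. Direct integration then shows that $[\lambda_+c,\lambda_+\phi(c)]$ is a $(\lambda_+\eta,\lambda_+)$-barrier. This proves the first claim.

Now let $r_2<2\eta+\Phi/n$, and start from the state $(1,y,\dots,y)\in\R$ with $y=1-\Phi$. By (\ref{phibd}), $2\eta+\Phi/n\le q\Phi-\eta$. In particular, agent $2$ does not see the leader. Keep the leader at $1$, move agent $2$ to $y-\eta$, and move all other agents to $y+\Phi/n+\eta$.

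The middle agents are now at distance $q\Phi-\eta$ from the leader and $2\eta+\Phi/n$ from agent $2$. Both distances exceed $r_2$, so agents $1$ and $2$ are isolated. From now on, move the middle agents exactly to their common target $\bar x$. This replaces the two distances by convex combinations of them. Moving agent $2$ downwards only increases the second distance. So both agents stay isolated, and agent $2$ can walk to $0$.
\end{proof}

\begin{example}
No condition of the form $r_2\ge C\eta$ with an absolute constant $C$ can replace the one in Theorem \ref{thm:bar}(ii). Take $n$ large, $\eta=r_1=n^{-3}$, $r_2=\dots=r_{n-1}=n\eta/2$ and $r_n=1$. Then $f(1)\ge2\lambda_+\eta$, so $B_+<\infty$ by (F2). But $D(\eta)=1$ by Theorem \ref{thm:phi}(iii) with $k=n-1$.
\end{example}

\begin{rem}
For arbitrary rational thresholds, $\eta_c$ can still be computed to any accuracy, though not efficiently. Cut $[0,1]^n$ into cubes of side $h$, and cut each cube into cells according to who sees whom. Draw an edge from a cell $Q$ to a cell $Q'$ if $\|x'-A(x)\|\le\eta$ for some $x\in Q$ and $x'\in Q'$. Let $D_h$ be the supremum of $d$ over the cells that can be reached in one or more steps from a cell containing a consensus state.

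The map $A$ is $1$-Lipschitz on each cell. So choosing any one point from each cell along a walk gives an $(\eta+2h)$-path, and $D(\eta)\le D_h\le D(\eta+2h)$. For rational $\eta$ and $h$, the number $D_h$ is computable by linear programming. It tells us either that $\eta_c\ge\eta$ or that $\eta_c\le\eta+2h$.
\end{rem}

\section{Conclusion and Future Work}\label{sec:end}

The heterogeneous HK model with environment noise can have an intermediate phase between quasi-synchronization and polarization. In this phase one closed-minded agent drags the rest of the population behind it. We have found the exact width of the opinion range at the start of this phase, the optimal condition for polarization in terms of $n$, $r_1$ and $r_n$, and an asymptotically sharp formula in terms of all the thresholds.

We have not obtained a closed formula for $D(\eta)$ for all parameters. When $r_2<\Phi(\eta)\le r_n$, Theorem \ref{thm:bar} carries errors that vanish only as $n\to\infty$. When $B_+<\infty$ and $2\eta\le r_2<2\eta+B_+/n$, we have Theorem \ref{thm:det}, the lower bounds and the algorithm above, but no explicit matching upper bound. In that case the followers can split into several layers, and a description of these layers is the natural next problem.

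\appendices

\section{Proof of Lemma \ref{lem:hit}}\label{app:hit}

(a) We may assume $\delta\le\eta/4$. Let $u_i$ be the point of $[-\eta/2,\eta/2]$ nearest to $c-A_i(x(t))$. By (A1), the event $\|\xi(t)-u\|\le\delta$ has conditional probability at least $\underline\rho(2\delta)^n$. Averaging and projection do not increase the distance to $c\one$. So on this event
$$\|x(t+1)-c\one\|\le\max\{\|x(t)-c\one\|-\eta/4,\ \delta\}.$$
Repeating this $\lceil4/\eta\rceil$ times proves (a).

(b) Take an $\eta$-path $x^0=c\one,x^1,\dots,x^T$ with $d(x^T)>D(\eta)-\alpha$. Contract it to
$$w^t=(1-\varepsilon)x^t+\tfrac\varepsilon2\one .$$
A difference that was at most $r_i$ is now strictly less than $r_i$. If $\varepsilon>0$ is small, each of the finitely many differences that exceeded $r_i$ still does. So for small $\delta$, every state $x$ within $\delta$ of $w^t$ has the same visibility relation as $x^t$. For such $x$,
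\begin{equation}\label{track}
\big\|A(x)-(1-\varepsilon)A(x^t)-\tfrac\varepsilon2\one\big\|\le\delta .
\end{equation}
Hence $\|w^{t+1}-A(x)\|\le(1-\varepsilon)\eta+\delta$. Choose $\delta\le\varepsilon\eta/2$. Then the box of radius $\delta$ around $w^{t+1}-A(x)$ lies in $[-\eta,\eta]^n$. So with conditional probability at least $\underline\rho(2\delta)^n$, the next state is within $\delta$ of $w^{t+1}$.

By (a), the system first comes within $\delta$ of the consensus state $w^0$, and then follows the contracted path, with probability bounded below. At the end, $d\ge(1-\varepsilon)d(x^T)-2\delta$. This proves (b) when $\varepsilon$ and $\delta$ are small. The contracted path is a $(1-\varepsilon)\eta$-path, which also proves that $D$ is left-continuous.

(c) Choose $\eta'<\eta$ with $D(\eta')=1$, and put $\gamma=\min\{\eta-\eta',1\}/4$. Take an $\eta'$-path from consensus with $x_i^T>1-\gamma$ and $x_j^T<\gamma$ for some $i,j$. Follow it as in (b) up to time $T-1$, with $\delta+\varepsilon/2\le\gamma$. By (\ref{track}), the state $x$ at that time satisfies $A_i(x)>1-\eta+2\gamma$ and $A_j(x)<\eta-2\gamma$. The event $\{\xi_i\ge\eta-2\gamma,\ \xi_j\le-\eta+2\gamma\}$ has probability bounded below, and it sends agent $i$ to $1$ and agent $j$ to $0$. \hfill$\square$

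\section{Proofs of Lemmas \ref{lem:low}--\ref{lem:pol}}\label{app:phi}

For $z\ge0$ and integers $k\ge0$, put
$$h_k(z)=2n\eta+q^k\big(z-(2n+k)\eta\big),\qquad H(z)=\min_{k\ge0}h_k(z),\qquad G(z)=z-H(z).$$
Thus $\Phi(\eta)=H(1)$. We have
$$h_{k+1}(z)-h_k(z)=\frac{q^k}{n}\big((n+k+1)\eta-z\big).$$
So $H(z)=h_0(z)=z$ for $z\le(n+1)\eta$, and $H=h_k$ on $[(n+k)\eta,(n+k+1)\eta]$. It follows that $H$ and $G$ are nondecreasing, and that
$$\min\{z,(n+1)\eta\}\le H(z)<2n\eta .$$
This proves (\ref{phiexp}) and (\ref{phibd}). For $k\ge1$, the slope of $h_k(1)$ as a function of $\eta$ is $2n-q^k(2n+k)>0$. Hence $\Phi$ is continuous and strictly increasing on $(0,1/(n+1)]$.

Finally, $h_{k+1}(z+\eta)=qh_k(z)+2\eta$. Therefore $H(z+\eta)=\min\{z+\eta,\ qH(z)+2\eta\}$, that is,
\begin{equation}\label{rec}
G(z+\eta)=\max\{0,\ G(z)+H(z)/n-\eta\}.
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem:low}]
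One step from $\eta\one$ reaches $(2\eta,0,\dots,0)$. Choose $z_0\in[2\eta,3\eta)$ such that $1-z_0$ is a nonnegative integer multiple of $\eta$. The leader is isolated, and the targets of the followers are at most $2\eta/n$. So one more step reaches $(z_0,0,\dots,0)$. Note that $G(z_0)=0$.

Suppose that the leader is at $z\in[2\eta,1-\eta]$ and that all followers are at $G(z)$. The gap is $H(z)\ge2\eta>r_1$, so the leader can move to $z+\eta$. Each follower has target $G(z)$ or $G(z)+H(z)/n$. Since $H(z)/n<2\eta$, the point (\ref{rec}) lies within $\eta$ of both values. So all followers can move to $G(z+\eta)$, whether or not they see the leader. Repeating this step until $z=1$ completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:up}]
We may assume $\Phi(\eta)<1$, so that $\Phi(\eta)\ge2\eta$. Let $\mathcal I$ be the set of states such that, for all followers $j$ and $l$,
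$$|x_j-x_l|\le2\eta,\qquad x_1-x_j\le H(x_1),\qquad x_j-x_1\le H(1-x_1).$$
This set contains the consensus states, and $d\le\Phi(\eta)$ on it. It suffices to show that one step $x\to x'$ of an $\eta$-path cannot leave $\mathcal I$.

Since $d(x)\le r_2$, every follower has target $\bar x$. So the first inequality holds for $x'$. By the symmetry $x\mapsto\one-x$, it remains to prove $x_1'-x_j'\le H(x_1')$.

Case I: the leader has the lowest opinion. Then it averages over a set of lowest opinions, so $A_1(x)\le\bar x$. Hence $x_1'-x_j'\le\min\{2\eta,x_1'\}\le H(x_1')$.

Case II: a follower has the lowest opinion. Let $M=\max_ix_i$. Then $\min_ix_i\ge G(M)$. If $M=x_1$, this is the second inequality. Otherwise both extremes are attained by followers, and $d(x)\le\min\{2\eta,M\}\le H(M)$. It follows that
$$\bar x\ge M/n+qG(M)=G(M)+H(M)/n.$$
By (\ref{rec}) and $x_1'\le M+\eta$, we get
$$x_j'\ge\max\{0,\bar x-\eta\}\ge G(M+\eta)\ge G(x_1'),$$
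which is the required inequality.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:pol}]
Suppose first that $r_2<2\eta$. If $\eta\ge1/4$, then $\Phi(\eta)=1$ and Lemma \ref{lem:low} applies. So let $\eta<1/4$. From $\frac12\one$, move the leader to $\frac12+\eta$ and all followers to $\frac12-\eta$. Now the leader is isolated, agent $2$ has target $\frac12-\eta$, and all other targets lie in $[\frac12-\eta,\frac12]$. So we can reach
$$\big(\tfrac12+s,\ \tfrac12-s,\ \tfrac12,\dots,\tfrac12\big)$$
with $s=2\eta$. In any such state with $s\ge2\eta$, agents $1$ and $2$ are isolated. Each other agent sees both of them or neither, and so has target $\frac12$. We can therefore increase $s$ to $\frac12$.

Suppose next that $(n-k+1)r_k\le n\eta$. Start from $(2\eta,0,\dots,0)$. At each step, move the leader to $\min\{1,z+\eta\}$ and each follower $j$ to $\max\{0,A_j(x)-\eta\}$. Until the leader reaches $1$, it stays at least $2\eta$ above every follower, and so it stays isolated.

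Suppose that agents $2,\dots,k$ are at $0$. Each of them sees these $k-1$ agents and at most $n-k+1$ others, whose opinions are at most $r_k$. Its target is therefore at most $(n-k+1)r_k/n\le\eta$, and it remains at $0$. When the leader reaches $1$, we have $d=1$.
\end{proof}

\section{Proofs of Lemmas \ref{lem:barlow}--\ref{lem:dil}}\label{app:bar}

\begin{proof}[Proof of Lemma \ref{lem:barlow}]
Put $\lambda=\lambda_-$, $p=f/(\lambda\eta)$ and $\kappa=(n-1)/(n+2)$. Since $\eta<1/(n+1)$,
\begin{equation}\label{slack}
\kappa(1-2\eta)\ge\frac{(n-1)^2}{(n+1)(n+2)}\ge\lambda .
\end{equation}

\emph{Step 1: regular states.} Call a state \emph{regular} if $y\ge\eta$, $g\ge n\eta$, and there are $w\ge0$ and $\sigma\in[0,g/n]$ with the following properties: $y-w\le2\eta$, and each follower $j$ either is at $w$, or is at $w+\sigma$ and has $r_j\ge\sigma$.

In a regular state every follower is at least $g-\sigma\ge qg\ge2\eta$ below the leader. So the leader is isolated. A follower that sees the leader has $r_j\ge qg\ge\sigma$. It therefore sees everyone and has target $y+g/n$. Any other follower has target $y$ or $w$.

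Let $m$ be the number of followers that see the leader, and define $P$ by (\ref{pull}). Let $I(g)=[\kappa g,\kappa(g+2\eta)]$. For $s\in I(g)$ we have $s\le\kappa(1+2/n)g=qg$, and so $m\le N(s)$. With (\ref{slack}), this gives
\begin{equation}\label{Pup}
P\le\frac gsf(s)\le\frac{f(s)}\kappa\le(1-2\eta)\,\eta\,p(s)\qquad\text{for all }s\in I(g).
\end{equation}

\emph{Step 2: the move of the followers.} Consider a regular state with $P\le2\eta$. Put
$$v=\max\{-\eta,\ \eta-y-P\}\in[-\eta,0],\qquad w'=y+v\ge0 .$$
Move the followers that see the leader to $w'+g/n$, and the other followers to $w'$. For the targets $y+g/n$ and $y$, the displacement from the target is $v$. For the target $w$, it is
$$w'-w=\max\{y-w-\eta,\ \eta-P-w\}\in[-\eta,\eta].$$
So the move is allowed. The new mean is
\begin{equation}\label{mean}
y'=w'+P=\max\{y+P-\eta,\ \eta\},
\end{equation}
and $|y'-y|\le\eta$. The new state is regular, with $\sigma'=g/n$, provided that the new gap satisfies $g'\ge g$.

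We give the leader two options, both of which ensure this. To \emph{advance} is to move to $z+\eta$. This is possible if $z\le1-\eta$, and it gives $g\le g'\le g+2\eta$. To \emph{hold} is to move to $z+y'-y$. This is possible if $y'\le y$, and it gives $g'=g$.

\emph{Step 3: the strategy of the leader.} From the consensus state $2\eta\one$, move the leader to $3\eta$ and the followers to $\eta$. While $g\le n\eta$, the followers have targets in $[\eta,2\eta]$ and can stay at $\eta$. So we reach the regular state with $y=w=\eta$, $\sigma=0$ and $g=n\eta$.

Write $u=\kappa g$. We proceed in rounds. At the start of each round the state will be regular, and there will be a number $a\in(0,u]$ such that
\begin{equation}\label{inv}
\kappa(z-\eta)\le a+\int_a^u\chi(p(s))\,ds,\qquad\text{and either }a=u\text{ or }p\ge1\text{ on }[a,u].
\end{equation}
Initially this holds with $a=u$. If $u\ge B_-$, we are done. So let $u<B_-$. Then $p(u)<2$ by (F2), and $P<2\eta$ by (\ref{Pup}).

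Case I: $p\ge1$ on $I(g)$. Then $p\ge1$ on $[a,u]$. This interval is not a $(\lambda\eta,\lambda)$-barrier, because $u<B_-$. So (\ref{inv}) and (\ref{slack}) give $\kappa(z-\eta)<\lambda\le\kappa(1-2\eta)$, that is, $z<1-\eta$. We advance.

Let $\pi=\max\{P/\eta,1\}<2$. By (\ref{mean}), $g'-g\ge(2-\pi)\eta$. The interval $[u,u']$ lies in $I(g)$, where $p\ge\pi$ by (\ref{Pup}). Therefore
$$\int_u^{u'}\chi(p(s))\,ds\ge\frac{\kappa(g'-g)}{2-\pi}\ge\kappa\eta ,$$
and (\ref{inv}) holds for the new state with the same $a$.

Case II: $p(s)<1$ for some $s\in I(g)$. By (\ref{Pup}), every regular state with this gap has $P\le(1-2\eta)\eta$. By (\ref{mean}), we can hold for finitely many steps until $y=\eta$.

If now $z\le1-\eta$, we advance. Then $y'=\eta$ and $g'=g+\eta$, so (\ref{inv}) holds with $a=u'$.

If instead $z>1-\eta$, then $g>1-2\eta$. Some follower does not see the leader, since otherwise $P=g/n>(1-2\eta)\eta$. The target of this follower is at most $y=\eta$. Move it to $0$ and the leader to $1$. This gives $d=1$, and we are done.

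The gap never decreases, and each round of Case II that does not end the process increases it by $\eta$. So there are finitely many rounds of Case II. Each round of Case I increases $z$ by $\eta$, so only finitely many of them can occur in a row. Hence the process ends, either with $d=1$ or with $g\ge u\ge B_-$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:barup}]
Put $\lambda=\lambda_+$, $p=f/(\lambda\eta)$, $\kappa=1+4/n$ and $g^*=b/\kappa$. For $n\ge6$ we have $\lambda\ge\kappa^2$. By (F1),
\begin{equation}\label{abig}
g^*\ge a/\kappa\ge(n+4)\eta .
\end{equation}
The hypothesis reads $r_2\ge2\eta+g^*/n$. Consider any $\eta$-path from consensus. Let $z_t,y_t,g_t$ be the values of $z,y,g$ at time $t$, and let $\Delta_t$ be the largest difference between two followers. We will show that $|g_t|\le g^*$ for all $t$.

\emph{Step 1: the followers see each other.} Suppose $\Delta_t\le r_2$. Then every follower has target $y_t$ or $y_t+g_t/n$, so
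\begin{equation}\label{width}
\Delta_{t+1}\le2\eta+|g_t|/n .
\end{equation}
By (F3) we also have $|y_{t+1}-y_t-P_t|\le\eta$. Moreover, $|z_{t+1}-z_t|\le r_1+\eta\le3\eta$. Hence
\begin{equation}\label{gap}
|g_{t+1}-(g_t-P_t)|\le4\eta,\qquad\text{where }g_t-P_t\text{ lies between }qg_t\text{ and }g_t .
\end{equation}
Assume for contradiction that there is a first time $T$ with $|g_T|>g^*$. By symmetry, let $g_T>g^*$. Since $\Delta_0=0$, induction with (\ref{width}) shows that $\Delta_t\le r_2$ for all $t\le T$.

\emph{Step 2: a lower bound on $P_t$.} Put $u_t=\kappa g_t$, and let $t_0$ be the last time before $T$ with $u_{t_0}<a$. By (\ref{abig}) and (\ref{gap}), $g_t\ge n\eta$ for $t_0\le t\le T$. In particular, $t_0\ge1$.

Fix $t$ with $t_0\le t<T$. By (\ref{gap}), $|g_{t-1}|\le(g_t+4\eta)/q$. So (\ref{width}) gives
$$\Delta_t\le2\eta+\frac{g_t+4\eta}{n-1}\le\Big(\frac2n+\frac{n+4}{n(n-1)}\Big)g_t\le\frac{4g_t}n .$$
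Thus the leader is above all the followers, and within distance $u_t$ of each of them. The first fact gives $z_{t+1}\le z_t+\eta$, and so
\begin{equation}\label{inc}
y_{t+1}-y_t\ge P_t-\eta,\qquad u_{t+1}-u_t\le\kappa(2\eta-P_t).
\end{equation}
The second fact shows that at least $N(u_t)$ followers see the leader. If $u_t\le s\le u_t+2\kappa\eta$, then $s\le\kappa(1+2/n)g_t\le\lambda g_t$. Therefore
\begin{equation}\label{Plow}
P_t\ge\frac{g_t}sf(s)\ge\eta\,p(s)\qquad\text{for all }s\in[u_t,u_t+2\kappa\eta].
\end{equation}
The point $s=\max\{u_t,a\}$ lies in this interval and in $[a,b]$. For $t=t_0$, this uses $a\le u_{t_0+1}$ and (\ref{inc}). Hence $P_t\ge\eta$, and $y_{t+1}\ge y_t$.

\emph{Step 3: the cost of crossing the barrier.} Suppose that $u_{t+1}>u_t$, and let $J_t=[u_t,u_{t+1}]\cap[a,b]$. By (\ref{inc}) and (\ref{Plow}), we have $1\le p\le P_t/\eta<2$ on $J_t$. So
$$\int_{J_t}\big(\chi(p(s))-1\big)\,ds\le\kappa(2\eta-P_t)\,\frac{P_t-\eta}{2\eta-P_t}\le\kappa(y_{t+1}-y_t).$$
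These intervals cover $[a,b]$, because $u_{t_0}<a$ and $u_T>b$. Since $y_t$ is nonnegative and nondecreasing for $t_0\le t\le T$, summation gives
$$\kappa y_T\ge\int_a^b\big(\chi(p(s))-1\big)\,ds\ge(\lambda-a)-(b-a)=\lambda-b .$$
Adding $\kappa g_T>b$ yields $\kappa z_T>\lambda>\kappa$. This contradicts $z_T\le1$.

Thus $|g_t|\le g^*$ for all $t$, and (\ref{width}) holds along the whole path. With (\ref{abig}), we conclude that
$$d(x^t)\le|g_t|+\Delta_t\le g^*+2\eta+g^*/n\le(1+3/n)g^*=\frac{n+3}{n+4}\,b .\qedhere$$
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:dil}]
Let $[a,b]$ be a $(\beta,\ell)$-barrier, and put $p=f/\beta$, $p'=p/(1-\delta)$ and $a'=(1-\delta)a$.

On $[a',a]$, (F1) gives $p'(s)\ge s/a'\ge1$. Since $\chi(v)\ge v$,
$$a'+\int_{a'}^a\chi(p')\,ds\ge a'+\frac{a^2-a'^2}{2a'}=a\Big(1+\frac{\delta^2}{2(1-\delta)}\Big)\ge a\Big(1+\frac{\delta^2}2\Big).$$
On $[a,b]$ we have $p\ge1$, which implies $2-p'\le(1-\delta)(2-p)$. Hence
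$$\chi(p')\ge\frac{\chi(p)}{1-\delta}\ge\Big(1+\frac{\delta^2}2\Big)\chi(p).$$
Integrating over $[a,b]$ and adding the two estimates shows that $[a',b]$ is a $((1-\delta)\beta,(1+\delta^2/2)\ell)$-barrier.
\end{proof}

\end{document}
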